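\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\GM}{\mathbf{G}}
\newcommand{\SM}{\mathbf{S}}
\newcommand{\IM}{\mathbf{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\spn}{\operatorname{span}}

\title{On the Stability Indices for Periodic Waves of the Generalized Benjamin-Bona-Mahony Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
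\maketitle

\begin{abstract}
Johnson found two instability indices for periodic traveling waves of the generalized Benjamin-Bona-Mahony equation, one for perturbations with the period of the wave and one for perturbations of long wavelength. We give a short proof of both criteria. In coordinates supplied by the linearized conservation laws, the monodromy is exactly $\IM+\mu\GM(\mu)$, where $\GM(0)$ is the Hessian of the action up to the order and signs of its rows. The indices are, up to sign, the determinant and the discriminant of this matrix. We also prove directly the accompanying theorems on orbital stability and on the solitary wave limit.
\end{abstract}

\section{Introduction}

Our subject is the generalized Benjamin-Bona-Mahony (gBBM) equation
\begin{equation}\label{gbbm}
u_t-u_{xxt}+u_x+f(u)_x=0,\qquad f\in C^2(\RM),
\end{equation}
which for $f(u)=u^2$ is the long wave model of \cite{BBM}. For suitable $f$ it has both solitary and periodic traveling waves of speed $c>1$. The stability of a solitary wave is decided by the derivative of its momentum $\cN(c)$. In particular, Pego and Weinstein \cite{PW} obtained a growing mode when $\cN'(c)<0$ by comparing the signs of the Evans function near zero and near infinity.

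For periodic waves, Gardner \cite{Gard} showed that the instability of a solitary wave passes to nearby waves of long period, and small amplitude waves are treated in \cite{Har,HP}. Waves of arbitrary amplitude were studied by Johnson \cite{J}. His main result is a pair of criteria drawn from the periodic Evans function at the origin. A Jacobian $J$ of the period, mass and momentum detects periodic instability, and a discriminant $\Delta$ decides modulational stability. These are Theorems \ref{thm:per} and \ref{thm:mod} below. He also outlined a proof of orbital stability and examined the solitary wave limit, our Theorems \ref{thm:orb} and \ref{thm:sol}. We prove all four, with the same numbering, and use no lemma from \cite{J}. One coefficient of $\Delta$ as printed there has to be corrected; see Remark \ref{rem:corr}.

Criteria of this kind have been reached by three routes. The first, in \cite{BrJ,J,JZ}, expands solutions in the spectral parameter by variation of parameters, in one direction to second order, and then expands the Evans determinant. The second, in \cite{BNR,BHJ}, perturbs the Jordan block of the Bloch operators by means of spectral projections and dual bases. The third, used by Serre \cite{Serre} and by Oh and Zumbrun \cite{OZ}, evaluates rows of the Evans determinant by integrating conservation laws over a period. Benzoni-Gavage, Mietka and Rodrigues \cite{BMR1} expressed the periodic index through the Hessian of the action for equations of KdV type. Audiard and Rodrigues \cite{AR} did the same for the two-variable expansion, for Schr\"odinger equations.

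Our argument is closest to this third group of papers, and the use of conservation laws is taken from them. The use of $\partial_cu$ to correct the translation mode is as in \cite{BrJ,J}. The simplification is that we work with the monodromy itself instead of its characteristic determinant. Two conserved fluxes and a rescaled phase serve as coordinates on the solution space, and the change of each over a period is \emph{exactly} $\mu$ times the variation of the mass, momentum or period (Proposition \ref{prop:main}). No correction to a solution is computed, no determinant is expanded, and no spectral projection is needed. The Jordan block disappears, and the modulational criterion comes down to the perturbation of simple eigenvalues of a $3\times3$ matrix.

Section 2 fixes notation for the waves, and Section 3 proves the formula for the monodromy. Section 4 treats periodic perturbations, Section 5 modulational instability, and Section 6 the solitary wave limit. Section 7 contains closing remarks.

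\section{The Family of Periodic Traveling Waves}

The profile of a wave $u(x-ct)$ with $c>1$ satisfies
\begin{equation}\label{profile}
cu''+V'(u)=0,\qquad \frac c2u'^2+V(u)=E,\qquad V(u;a,c)=F(u)-\frac{c-1}{2}u^2-au,
\end{equation}
where $F'=f$, $F(0)=0$, and $a,E$ are constants. As in \cite{J}, we assume that $V-E$ has simple roots $u_-<u_+$ and is negative between them, and we normalize by $u(0)=u_-$. Then $u$ is even and periodic, with period $T$ say. Its derivative vanishes exactly at the multiples of $T/2$, and $u''(0)>0$. Both $u$ and $T$ are $C^2$ functions of $(a,E,c)$. The mass and momentum are
\[
M=\int_0^Tu\,dx,\qquad P=\frac12\int_0^T(u^2+u'^2)\,dx .
\]
With $\nabla=(\partial_a,\partial_E,\partial_c)$, the action $2\sqrt{2c}\int_{u_-}^{u_+}\sqrt{E-V}\,du$ has gradient $(M,T,P)$. The matrix $\SM$ with rows $\nabla M,\nabla T,\nabla P$ is therefore symmetric. We write $\{\cdot,\cdot\}$ and $\{\cdot,\cdot,\cdot\}$ for Jacobian determinants and put
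\[
J:=\{T,M,P\}_{a,E,c}=-\det\SM .
\]

Let
\[
\cD=1-\partial_x^2,\qquad q=1+f'(u),\qquad \cL=c\cD-q .
\]
For $\xi\in\CM^3$, a subscript $\xi$ denotes the derivative $\xi_1\partial_a+\xi_2\partial_E+\xi_3\partial_c$. Differentiating \eqref{profile} and the relations $u(x+T)=u(x)$, $u'(0)=0$ gives
\begin{gather}
\cL u'=0,\qquad \cL u_\xi=-\xi_1-\xi_3\cD u,\label{id1}\\
c(u'u_\xi'-u''u_\xi)=\xi_2+\xi_1u+\tfrac12\xi_3(u^2-u'^2),\label{id2}\\
u_\xi(x+T)=u_\xi(x)-T_\xi u'(x),\qquad u_\xi'(0)=0.\label{id3}
\end{gather}
For $v\in C^1([0,T])$ define
\begin{gather*}
\ell_T(v)=-\frac{v'(T)-v'(0)}{u''(0)},\qquad
\ell_M(v)=\int_0^Tv\,dx+u_-\ell_T(v),\\
\ell_P(v)=\int_0^T(uv+u'v')\,dx+\tfrac12u_-^2\ell_T(v).
\end{gather*}
By \eqref{id3} and Leibniz's rule,
\begin{equation}\label{ell}
(\ell_T,\ell_M,\ell_P)(u_\xi)=(T_\xi,M_\xi,P_\xi),\qquad (\ell_T,\ell_M,\ell_P)(u')=0 .
\end{equation}

\section{The Monodromy and the Periodic Evans Function}

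Linearizing \eqref{gbbm} about $u$ in the moving frame and looking for solutions $e^{\mu t}v(x)$, we obtain
\begin{equation}\label{linear}
(\cL v)'=\mu\cD v,
\end{equation}
the eigenvalue equation of $\cA=\cD^{-1}\partial_x\cL$. It is a third order ODE with continuous $T$-periodic coefficients.

\begin{df}
The monodromy $\MM(\mu)$ is the matrix of the map $v\mapsto v(\cdot+T)$ on the solutions of \eqref{linear}, in the coordinates $(v,v',v'')(0)$. The periodic Evans function is $D(\mu,\lambda)=\det(\MM(\mu)-\lambda\IM)$. The set $\spec(\cA)$ consists of those $\mu$ for which $D(\mu,e^{i\kappa})=0$ for some real $\kappa$.
\end{df}

The roots of $D(\cdot,1)$ are the $T$-periodic eigenvalues of $\cA$. The following formula is the main step of the paper.

\begin{prop}\label{prop:main}
There is an entire matrix function $\GM(\mu)$ such that $\MM(\mu)$ is similar to $\IM+\mu\GM(\mu)$ for every $\mu\neq0$, and
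\[
\GM_0:=\GM(0)=\begin{pmatrix}-M_a&-M_E&-M_c\\ P_a&P_E&P_c\\ T_a&T_E&T_c\end{pmatrix}.
\]
\end{prop}

\begin{proof}
For a solution $v$ of \eqref{linear}, set
\[
\alpha=-\cL v-\mu v',\qquad \beta=c(u'v'-u''v)-u\alpha,\qquad \gamma=-\frac{\mu v'}{u''(0)} .
\]
Equation \eqref{linear} and the identity $c(u'v'-u''v)'=-u'\cL v$ give the linearized conservation laws for mass and momentum,
\[
\alpha'=-\mu v,\qquad \beta'=\mu(uv+u'v').
\]
Hence the vector $X=(\alpha-u_-\gamma,\ \beta+\frac12u_-^2\gamma,\ \gamma)^t$ satisfies
\begin{equation}\label{jump}
X(T)-X(0)=\mu\,\big(-\ell_M(v),\ \ell_P(v),\ \ell_T(v)\big)^t .
\end{equation}

Next we find the solution with $X(0)=\xi$. Let $z$ solve
\[
(\cL z)'=\mu\cD z-\xi_3\cD u'
\]
with the same values of $(z,z',z'')$ at $x=0$ as $u_\xi$. Then $z$ is linear in $\xi$ and entire in $\mu$, and $z=u_\xi$ when $\mu=0$, by \eqref{id1}. For $\mu\ne0$, the function
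\[
v=z-\xi_3u'/\mu
\]
solves \eqref{linear}, because $\cL u'=0$. At $x=0$ it has $v=u_\xi$, $\cL v=\cL u_\xi$ and $\mu v'=-\xi_3u''$. So \eqref{id1} and \eqref{id2} give
\[
\gamma(0)=\xi_3,\qquad \alpha(0)=\xi_1+u_-\xi_3,\qquad \beta(0)=\xi_2-\tfrac12u_-^2\xi_3,
\]
that is, $X(0)=\xi$. Thus $v\mapsto X(0)$ maps the three-dimensional solution space onto $\CM^3$, and is a system of coordinates. The coordinates of $v(\cdot+T)$ are $X(T)$, since $X$ is linear in $(v,v',v'')$ with periodic coefficients. The functionals in \eqref{jump} vanish on $u'$, so
\[
X(T)=\xi+\mu\GM(\mu)\xi,\qquad \GM(\mu)\xi:=\big(-\ell_M(z),\ \ell_P(z),\ \ell_T(z)\big)^t .
\]
This $\GM$ is entire, and $\GM(0)\xi=(-M_\xi,P_\xi,T_\xi)^t$ by \eqref{ell}.
\end{proof}

Since $\det\GM_0=-J$, we have at once
\begin{equation}\label{evans}
D(\mu,\lambda)=\det\big((1-\lambda)\IM+\mu\GM(\mu)\big),\qquad D(\mu,1)=-J\mu^3+\cO(\mu^4).
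\end{equation}
The first identity extends to $\mu=0$ by continuity.

\section{Periodic Perturbations: Spectral and Nonlinear Stability}

In this section $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(0,T)$, and $\|v\|^2=\int_0^T(|v|^2+|v'|^2)\,dx$ is the norm of $H^1_{\rm per}$. We write $Q(v,w)=\langle\cL v,w\rangle$ for the Hermitian form of $\cL$ on $H^1_{\rm per}$, and $Q(v)=Q(v,v)$.

\subsection{The Spectral Criterion}

The sign of the Evans function for large $\mu$ comes from the usual deformation to constant coefficients; compare \cite{BMR1}.

\begin{lem}\label{lem:large}
$D(\mu,1)<0$ for all real $\mu>\frac12\max|q|$.
\end{lem}

\begin{proof}
Replace $q$ by $\theta q$ with $0\le\theta\le1$. Pairing the resulting equation \eqref{linear} with a real periodic solution $v$ gives
\[
\mu\|v\|^2=\theta\int_0^Tqvv'\,dx\le\tfrac12\max|q|\,\|v\|^2,
\]
so $v=0$. The real number $D(\mu,1)$ therefore keeps its sign as $\theta$ varies. At $\theta=0$ the equation is $(c\partial_x-\mu)\cD v=0$, and $D(\mu,1)=(e^{\mu T/c}-1)(e^T-1)(e^{-T}-1)<0$.
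\end{proof}

The next lemma gives both spectral and nonlinear stability. The link between the sign of $T_E$ and the negative spectrum of $\cL$ is well known \cite{J2,BMR1}; we include the proof.

\begin{lem}\label{lem:form}
Let $T_E>0$ and $J\ge0$. There is $\xi\in\RM^3$ such that $\phi=u_\xi$ is $T$-periodic and $Q(\phi)\le0$, with strict inequality if $J>0$, and such that for $w\in H^1_{\rm per}$
\begin{equation}\label{key}
Q(\phi,w)=0\ \text{ and }\ Q(w)\le0\quad\Longrightarrow\quad w\in\spn\{u',\phi\}.
\end{equation}
\end{lem}

\begin{proof}
We first show that $Q$ cannot be nonpositive on a three-dimensional space. By \eqref{id2}, $u_E\neq0$ wherever $u'=0$, and $(u_E/u')'=1/(cu'^2)$. So $u_E/u'$ increases from $-\infty$ to $+\infty$ on each half period, and $u_E$ has exactly one zero there. Let $x_0$ be the zero in $(0,T/2)$. By \eqref{id3}, $u_E/u'=-T_E<0$ at $x_0+T$. Hence $u_E$, which solves $\cL u_E=0$, has exactly one zero in $(x_0,x_0+T]$. By Sturm's oscillation theorem, this number of zeros equals the number of nonpositive Dirichlet eigenvalues of $\cL$ on $(x_0,x_0+T)$. The condition $v(x_0)=0$ has codimension one, so the claim follows from the min-max principle.

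The plane $\{\xi:T_\xi=0\}$ is the $\SM$-orthogonal complement of the $E$-axis, on which $\SM$ is positive. The form $\SM$ restricted to this plane therefore has a determinant with the sign of $-J$. So the plane contains some $\xi\ne0$ with $\xi^t\SM\xi\ge0$, strictly if $J>0$. By \eqref{id3}, $\phi=u_\xi$ is periodic, and by \eqref{id1} and \eqref{ell},
\[
Q(\phi)=-\xi_1M_\xi-\xi_3P_\xi=-\xi^t\SM\xi .
\]
Since $T_E\ne0$ we have $(\xi_1,\xi_3)\ne0$, and $\cD u$ is not constant because $u$ is not. Thus $\cL\phi\ne0$, and $\phi$ is independent of $u'$. If $w$ is as in \eqref{key}, then $Q\le0$ on $\spn\{u',\phi,w\}$, so this space has dimension two.
\end{proof}

\begin{thm}\label{thm:per}
If $J<0$, then $D(\cdot,1)$ has an odd number of positive roots, counted with multiplicity. If $T_E>0$, then $\cA$ has a $T$-periodic eigenvalue with positive real part if and only if $J<0$.
\end{thm}

\begin{proof}
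If $J<0$, then $D(\mu,1)$ is positive for small $\mu>0$ by \eqref{evans}, and negative for large $\mu$ by Lemma \ref{lem:large}. This proves the first statement.

Now let $T_E>0$ and $J\ge0$, and let $v$ be a periodic solution of \eqref{linear} with $\operatorname{Re}\mu>0$. Pairing \eqref{linear} with $1$ and with $u$ shows that $v$ is orthogonal to $1$ and $\cD u$. Hence $Q(\phi,v)=0$ by \eqref{id1}. Also $\mu Q(v)=\langle\cD^{-1}\partial_x\cL v,\cL v\rangle$ is purely imaginary, so $Q(v)=0$. By \eqref{key}, $v\in\spn\{u',\phi\}$. But $\cA u'=0$ and $\cA\phi=-\xi_3u'$, so $\mu^2v=\cA^2v=0$ and $v=0$.
\end{proof}

\subsection{Orbital Stability}

Written as $\psi_t=-\cD^{-1}\partial_x(\psi+f(\psi))$, equation \eqref{gbbm} is an ODE with locally Lipschitz right side in the real energy space $H^1_{\rm per}$. It conserves
\[
\mathcal M(\psi)=\int_0^T\psi\,dx,\qquad \mathcal P(\psi)=\tfrac12\|\psi\|^2,\qquad
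\mathcal E(\psi)=\int_0^T\big(\tfrac12\psi^2+F(\psi)\big)dx ,
\]
so its solutions are global. Let $\rho(\psi)=\min_{r}\|\psi(\cdot+r)-u\|$. We use the energy method of \cite{GSS}, with a quadratic penalty in place of the constraints, as in \cite{Stuart}.

\begin{thm}\label{thm:orb}
If $T_E>0$ and $J>0$, there are $C_0,\varepsilon_0>0$ such that every solution of \eqref{gbbm} with $\rho(\psi(0))<\varepsilon<\varepsilon_0$ satisfies $\rho(\psi(t))\le C_0\varepsilon$ for all $t$.
\end{thm}

\begin{proof}
Scale $\xi$ in Lemma \ref{lem:form} so that $Q(\phi)=-1$. Put $\mathcal E_0=c\mathcal P+a\mathcal M-\mathcal E$ and $\mathcal K=\xi_1\mathcal M+\xi_3\mathcal P$. Then $\mathcal E_0'(u)=0$, $\mathcal E_0''(u)=\cL$ and $\mathcal K'(u)=-\cL\phi$. The $C^2$ functional
\[
\mathcal W=\mathcal E_0-\mathcal E_0(u)+\big(\mathcal K-\mathcal K(u)\big)^2
\]
is conserved and translation invariant, and $\mathcal W(u)=0$, $\mathcal W'(u)=0$. Writing $v=b\phi+w$ with $b\in\RM$ and $Q(\phi,w)=0$, we find
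\[
\mathcal W''(u)[v,v]=Q(v)+2Q(\phi,v)^2=b^2+Q(w).
\]
By \eqref{key}, this is positive unless $v$ is a multiple of $u'$. It differs from $c\|v\|^2$ by a weakly continuous form, so it is coercive on the $H^1$-orthogonal complement of $u'$. The translate of $\psi$ nearest to $u$ differs from $u$ by an element of that complement. Taylor's formula therefore gives $C^{-1}\rho^2\le\mathcal W\le C\rho^2$ when $\rho$ is small. The theorem follows from the conservation of $\mathcal W$ and the continuity of $\rho(\psi(t))$.
\end{proof}

\begin{rem}
The additional hypothesis $\{T,M\}_{a,E}>0$ of \cite{J} is not needed. For equations of KdV type this was observed in \cite{BJK,BMR1}.
\end{rem}

\section{Modulational Instability}

We first identify the characteristic polynomial of $\GM_0$. Put
\[
\tau=T/c,\qquad B=\{T,P\}_{E,c}+2\{M,P\}_{a,E}.
\]

\begin{lem}\label{lem:char}
We have
\[
\det(g\IM-\GM_0)=g^3-\tau g^2-Bg+J,\qquad \tr\MM_{\mu\mu}(0)=2B+\tau^2 .
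\]
\end{lem}

\begin{proof}
Abel's formula gives $\det\MM(\mu)=e^{\mu\tau}$. Taking logarithms in Proposition \ref{prop:main},
\[
\mu\tau=\mu\tr\GM(\mu)-\tfrac12\mu^2\tr\GM_0^2+\cO(\mu^3).
\]
Since $\tr\MM(\mu)=3+\mu\tr\GM(\mu)$, it follows that $\tr\GM_0=\tau$ and $\tr\MM_{\mu\mu}(0)=\tr\GM_0^2$. The principal $2\times2$ minors of $\GM_0$ are $-\{M,P\}_{a,E}$, $-\{M,T\}_{a,c}$ and $-\{T,P\}_{E,c}$. The first two agree because $\SM$ is symmetric, so their sum is $-B$. This sum also equals $\frac12(\tau^2-\tr\GM_0^2)$, and $\det\GM_0=-J$.
\end{proof}

The modulational index is the discriminant of this cubic,
\begin{equation}\label{Delta}
\Delta=4B^3+\tau^2B^2+18\tau BJ+4\tau^3J-27J^2 .
\end{equation}

\begin{thm}\label{thm:mod}
Let $J\ne0$. If $\Delta>0$, then near the origin $\spec(\cA)$ is the imaginary axis, covered three times. If $\Delta<0$, then near the origin $\spec(\cA)$ consists of the imaginary axis, covered once, and two analytic curves through the origin whose tangents there are transverse to that axis.
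\end{thm}

\begin{proof}
The eigenvalues $g_1,g_2,g_3$ of $\GM_0$ are simple and nonzero. They continue to analytic eigenvalues $g_j(\mu)$ of $\GM(\mu)$, and the eigenvalues of $\MM(\mu)$ are $\lambda_j(\mu)=1+\mu g_j(\mu)$. Each $\lambda_j$ is invertible near $\mu=0$. So the spectrum near the origin consists of the three analytic curves
\[
\mu_j(\kappa)=\lambda_j^{-1}(e^{i\kappa})=\frac{i\kappa}{g_j}+\cO(\kappa^2),\qquad \kappa\in\RM\text{ small}.
\]
Since $u$ is even, the map $v(x)\mapsto\overline{v(-x)}$ takes a solution of \eqref{linear} with multiplier $e^{i\kappa}$ to a solution at $-\bar\mu$ with the same multiplier. Thus $-\overline{\mu_j(\kappa)}=i\kappa/\bar g_j+\cO(\kappa^2)$ is one of the three numbers $\mu_l(\kappa)$. If $g_j$ is real, it can only be $\mu_j(\kappa)$, and the $j$th curve is a segment of the imaginary axis. If $g_j$ is not real, the tangent $i\RM/g_j$ is transverse to that axis. Finally, all three $g_j$ are real when $\Delta>0$, and exactly one is real when $\Delta<0$.
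\end{proof}

We call the wave modulationally stable in the first case and modulationally unstable in the second.

\begin{rem}\label{rem:corr}
The index in \cite{J} is introduced as the discriminant of $1+\tau y-By^2-Jy^3$, with $B$ written as $\frac12(m-\tau^2)$, where $m=\tr\MM_{\mu\mu}(0)$. This is our cubic in the variable $y=-1/g$, and its discriminant \eqref{Delta} is
\[
\Delta=\tfrac14(m-\tau^2)^2(2m-\tau^2)-27J^2+\tau J(9m-5\tau^2).
\]
The 2009 arXiv text has $10\tau^2$ in place of $5\tau^2$. The correction is necessary. For $f(u)=Ku$ with $K>c-1$ we have $T_a=T_E=0$, and the eigenvalues of $\GM_0$ are $-M_a,T_c,T_c$. So $\Delta=0$ and $J=M_aT_c^2>0$. The printed index is then $-5\tau^3J<0$, although $\cA$ has constant coefficients and imaginary spectrum. Likewise, the term $-V'(u_-)\{T,M\}_{a,E}$ in the formula given there for $m/2$ should be $\tau^2/2$, by Lemma \ref{lem:char}.
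\end{rem}

\section{The Indices in the Solitary Wave Limit}

Let $f(u)=u^{p+1}$ with $p\ge1$, extended to $u<0$ as any $C^2$ function if $p$ is not an integer. Fix $c>1$. For small $a$, the potential $V$ has a nondegenerate maximum at a point $s$ near $0$, and a single nondegenerate well to its right, bounded by a homoclinic loop. We consider the periodic orbits inside this loop, and put $\delta=V(s)-E>0$. (For odd $f$, the symmetry $u\mapsto-u$ covers the loop on the left.) Let $\cN(c)$ be the momentum of the solitary wave with $a=E=0$, and let
\[
c_0(p)=\frac{p\,\big(1+\sqrt{2+p/2}\,\big)}{2p+4}.
\]

For equations of KdV type, the Hessian of the action was expanded in this limit in \cite{BMR2}. We need only rough bounds, and these all follow from one differentiation formula.

\begin{thm}\label{thm:sol}
One has $c_0(p)>1$ exactly when $p>4$. Fix $c>1$ with $c\ne c_0(p)$, and let $|a|$ be sufficiently small and $T$ sufficiently large. If $c>c_0(p)$, the wave is orbitally and modulationally stable. If $c<c_0(p)$, it is modulationally unstable and has a positive $T$-periodic eigenvalue.
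\end{thm}

\begin{proof}
The period is bounded when $\delta$ is bounded away from zero, so we are concerned with the limit $(s,\delta)\to(0,0)$. Replace $u$ by $u-s$ and $f$ by $f(s+\cdot)-f(s)$. This changes none of $\cL$, $T$, $T_E$, and hence, by \eqref{evans} and Lemma \ref{lem:char}, none of $J$, $B$, $\Delta$. After this normalization
\[
a=0,\qquad E=-\delta,\qquad f(0)=0,\qquad \omega:=c-1-f'(0)\to c-1,
\]
and the new $f$ tends to the original one in $C^2$ on compact sets. Lemma \ref{lem:est} below and the symmetry of $\SM$ give
\begin{align*}
J&=-T_E(M_aP_c-M_c^2)+\cO(T^3)=T\,T_E\Big(\frac{\cN'(c)}{c-1}+o(1)\Big),\\
B&=T_EP_c+\cO(T^2)=T_E\big(\cN'(c)+o(1)\big).
\end{align*}
Since $T^2=o(T_E)$, formula \eqref{Delta} yields $\Delta=4T_E^3\big(\cN'(c)^3+o(1)\big)$. Thus $T_E>0$, and both $J$ and $\Delta$ have the sign of $\cN'(c)$. The result follows from Lemma \ref{lem:mom} and Theorems \ref{thm:per}--\ref{thm:mod}.
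\end{proof}

It remains to prove the two lemmas.

\begin{lem}\label{lem:est}
With the above normalization, as $(s,\delta)\to(0,0)$,
\begin{gather*}
T\to\infty,\qquad T_E/T^2\to+\infty,\qquad T_a,\,T_c=\cO(T),\\
M_a=-T/\omega+\cO(1),\qquad M_c=\cO(1),\qquad P_c\to\cN'(c).
\end{gather*}
\end{lem}

\begin{proof}
All constants are uniform for small $s,\delta$, and locally uniform in $c$. Freeze $\omega$ at its value for the given wave. In the variables $y=u+a/\omega$, $w=cu'$, the nearby profiles are orbits of $y'=h_w$, $w'=-h_y$ on the level $h=0$, where
\[
h=\frac{w^2}{2c}+V(y-a/\omega;a,c)-E .
\]
At the given wave, where $a=0$,
\begin{equation}\label{hsigma}
h_E=-1,\qquad h_a=\frac{f'(0)y-f(y)}{\omega},\qquad h_c=-\frac{w^2}{2c^2}-\frac{y^2}{2}.
\end{equation}

\emph{Bounds on the orbit.} Place the maximum of $y$ at $x=0$. By continuous dependence, $y$ tends locally uniformly to the solitary wave, and $T\to\infty$. The equation $h=0$ gives $|w|\le Cy$ and $\min y\asymp\sqrt\delta$. Choose $\eta,k>0$ such that $y''\ge k^2y$ wherever $y\le\eta$. The orbit descends to $\eta$ at a bounded time $x_1$, and $y'(T/2)=0$. On $[x_1,T/2]$ the maximum principle bounds $y$ by $\eta\cosh k(T/2-x)/\cosh k(T/2-x_1)$. Hence
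\begin{equation}\label{decay}
C^{-1}\sqrt\delta\le y\le Ce^{-k|x|}\quad(|x|\le T/2),\qquad\text{and so}\qquad T=\cO\big(\log(1/\delta)\big).
\end{equation}

\emph{Differentiation formula.} From now on $\nabla$ and $\dv$ act in $(y,w)$. Put $R=h_y^2+\nu h_w^2$ and $Y=(h_y,\nu h_w)/R$, with $\nu$ frozen at the value $c\omega$, so that $Y\cdot\nabla h=1$. For a $C^1$ function $\chi$ and a parameter $\sigma\in\{a,E,c\}$ we have the classical Gelfand--Leray formula
\begin{equation}\label{GL}
\partial_\sigma\oint\chi\,dx=\oint\big(\chi_\sigma-\dv(\chi h_\sigma Y)\big)\,dx .
\end{equation}
Indeed, $\oint\chi\,dx$ is the flux of $\chi Y$ through the orbit, which moves with normal velocity $-h_\sigma/|\nabla h|$. By the divergence theorem its derivative is $\oint\big((\chi Y)_\sigma\cdot\nabla h-h_\sigma\dv(\chi Y)\big)dx$. This equals the right side of \eqref{GL}, since $Y_\sigma\cdot\nabla h=-Y\cdot\nabla h_\sigma$.

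On the orbit $R\asymp y^2$, because $|h_y|\asymp y$ near the saddle and $\nabla h\neq0$ on the rest of the loop. Hence $Y=\cO(y^{-1})$ and $\nabla Y=\cO(y^{-2})$.

\emph{Derivatives in $a$ and $c$.} For $\sigma\in\{a,c\}$, \eqref{hsigma} gives $h_\sigma=\cO(y^2)$ and $\nabla h_\sigma=\cO(y)$. So $h_\sigma Y=\cO(y)$ and $\dv(h_\sigma Y)=\cO(1)$. Taking $\chi=1$ in \eqref{GL} gives $T_\sigma=\cO(T)$. Taking $\chi=y$ and using \eqref{decay} gives $\partial_\sigma\oint y\,dx=\cO(1)$. Since $M=\oint y\,dx-aT/\omega$, the estimates for $M_a$ and $M_c$ follow.

For $\chi=\frac12(y^2+w^2/c^2)$ and $\sigma=c$, the integrand on the right of \eqref{GL} is $\cO(y^2)$. By \eqref{decay} and dominated convergence, $P_c$ tends to the corresponding integral $I(c)$ along the solitary wave, and $I$ is continuous. Likewise $P\to\cN(c)$. Taking $s=0$, integrating $P_c$ over an interval of speeds and letting $\delta\to0$, we find $I=\cN'$.

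\emph{Derivative in $E$.} On the orbit $h_y^2-\nu h_w^2=2\omega\delta+\cO(y^3)$ and $\nu h_{ww}-h_{yy}=2\omega+\cO(y)$. Since $\delta=\cO(y^2)$,
\[
\dv Y=\frac{(\nu h_{ww}-h_{yy})(h_y^2-\nu h_w^2)}{R^2}=\frac{4\omega^2\delta}{R^2}+\cO(y^{-1}).
\]
As $|y'|\le Cy$, we have $R\le C\delta$ for a unit time around the minimum of $y$. Therefore
\[
T_E=\oint\dv Y\,dx\ge C^{-1}\delta^{-1}-CT\delta^{-1/2},
\]
and $T_E/T^2\to+\infty$ by \eqref{decay}.
\end{proof}

The last computation is classical \cite{PW}.

\begin{lem}\label{lem:mom}
For $c>1$, $\cN'(c)$ has the sign of $c-c_0(p)$. Moreover $c_0(p)>1$ if and only if $p>4$.
\end{lem}

\begin{proof}
The solitary wave is
\[
u(x)=\Big(\frac{(p+2)(c-1)}{2}\Big)^{1/p}\sech^{2/p}\Big(\frac p2\sqrt{\frac{c-1}{c}}\;x\Big),
\]
and it satisfies $\int u'^2=\frac{p(c-1)}{(p+4)c}\int u^2$. So $\cN(c)$ is a positive constant times
\[
(c-1)^{2/p-1/2}c^{-1/2}\big((2p+4)c-p\big).
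\]
Its logarithmic derivative has the sign of $8(p+2)c^2-8pc-p^2$. The only positive root of this quadratic is $c_0(p)$, and its value at $c=1$ is $16-p^2$.
\end{proof}

\section{Concluding Remarks}

Both instability criteria come from the single matrix $\GM_0$. Its determinant gives the parity of the number of positive periodic eigenvalues, and its eigenvalues give the directions of the spectral curves at the origin. Proposition \ref{prop:main} used only the two conservation laws and the dependence of the wave on its parameters. It holds whether or not $J$ or $T_E$ vanishes.

The matrix also has a formal interpretation, which the proofs do not use. Averaging the conservation laws for mass, momentum and waves gives Whitham's system
\[
T\,\partial_x(a,E,c)^t=\GM_0\,(\partial_t+c\,\partial_x)(a,E,c)^t .
\]
When $J\neq0$, the condition $\Delta>0$ says that this system is strictly hyperbolic. This agrees with the results of \cite{JZ,BNR} for equations of KdV type.

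\end{document}
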